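\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}

\title{Counting versions of Petersen's theorems for multigraphs and quartic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petersen showed that a connected $2r$-regular multigraph with an even number of edges has an $r$-factor. We prove that a loopless one on $n$ vertices has at least $\left(e^{-O(1/r)}2^{-r}\binom{2r}{r}\right)^n$ of them. This is an undirected counterpart of Schrijver's bound for Eulerian orientations, and both the main term and the order of the error are optimal. We deduce a lower bound on the number of $k$-factors in regular multigraphs of large even degree, which is asymptotically tight for large even $k$. Lee conjectured that the corresponding asymptotic bound also holds for $k=2$, and we disprove this. Finally, we determine the exact exponential rate in Petersen's $2$-factor theorem for degree four: every simple $4$-regular graph has at least $2\cdot 6^{(n+2)/7}$ $2$-factors, and the base $6^{1/7}$ cannot be increased.
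\end{abstract}

\section{Introduction}\label{sec:intro}

Two of the oldest results on factors are due to Petersen~\cite{Petersen}. A connected $2r$-regular multigraph with an even number of edges has an $r$-factor, obtained by taking every second edge of an Euler tour. Moreover, every regular multigraph of even degree splits into $2$-factors, and so has a $k$-factor for each even $k$ up to its degree. This paper concerns the number of factors that these theorems can guarantee. Throughout, multigraphs have no loops, parallel edges are regarded as distinct, and $\calF_k(M)$ denotes the set of $k$-factors of $M$.

For orientations, the analogous question was answered by Schrijver~\cite{Schrijver}: an $n$-vertex $2r$-regular multigraph has at least $P_r^n$ Eulerian orientations, where
\[
    P_r\defeq 2^{-r}\binom{2r}{r}.
\]
See~\cite{SVY} for recent refinements. In a bipartite multigraph, Eulerian orientations are in bijection with $r$-factors, and stable polynomials give sharp lower bounds for factors of every degree~\cite{CS}. Odd cycles make the problem harder. Csikv\'ari and Imolay~\cite{CI} and Borb\'enyi and Csikv\'ari~\cite{BC} showed that a non-bipartite $2r$-regular graph has strictly fewer $r$-factors than Eulerian orientations, so Schrijver's bound does not transfer. Lower bounds of van der Waerden type are available for some special non-bipartite weightings~\cite{Mehrdad}. For perfect matchings of bridgeless cubic graphs, an exponential lower bound is known~\cite{EKKKN}, but its optimal base is not.

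Recently, Lee~\cite{Lee} proved that every \emph{simple} $2r$-regular graph has $\left((1+o_r(1))\frac{2r}{e}\right)^n$ $2$-factors. He asked for exact bounds, and conjectured~\cite[Conjecture 5.2]{Lee} that his lower bound remains true for multigraphs. His proof uses simplicity through the Br\'egman--Minc inequality. The earlier argument by permanents, which does apply to multigraphs, gives only $(r/e)^n$.

Our main result shows that, up to an error of the smallest possible order, Schrijver's bound holds for $r$-factors in all multigraphs.

\begin{theorem}\label{thm:main}
    Let $M$ be a connected $n$-vertex $2r$-regular multigraph with an even number of edges. Then
    \[
        |\calF_r(M)|\geq \left(e^{-41/r}\,2^{-r}\binom{2r}{r}\right)^n .
    \]
\end{theorem}

Here $r$ may be odd. The constant $41$ is not optimized, but Proposition~\ref{prop:sharp} shows that it cannot be replaced by $o_r(1)$, even for simple graphs.

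Repeated halving gives a bound for factors of small degree. Put
\[
    A_{d,k}\defeq \frac{(kd/e)^{k/2}}{k!}.
\]
For fixed even $k$, the clique $K_{d+1}$ has $\left((1+o_d(1))A_{d,k}\right)^{d+1}$ $k$-factors~\cite{BenderCanfield}. As $A_{2r,2}=2r/e$, Lee's conjecture says that for $k=2$ no multigraph has substantially fewer per vertex. The same statement for $k$-factors becomes true as $k$ grows.

\begin{corollary}\label{cor:k}
    Fix an even $k\geq 2$. If $d$ is even and $M$ is an $n$-vertex $d$-regular multigraph, then
    \[
        |\calF_k(M)|\geq \left((1-o_d(1))\,e^{-28/k}A_{d,k}\right)^n .
    \]
\end{corollary}

For $k=2$, however, some constant factor must be lost. Since $1/\sqrt2<0.708$ and $2/e>0.735$, the first part of the next theorem disproves Lee's conjecture.

\begin{theorem}\label{thm:two}
    \begin{enumerate}[(i)]
        \item For every even $r\geq2$ and every odd $n\geq5$, some connected $n$-vertex $2r$-regular multigraph has fewer than $6\left(r/\sqrt2\right)^n$ $2$-factors.
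        \item Every $n$-vertex $2r$-regular multigraph has at least $\left((0.54-o_r(1))\,r\right)^n$ $2$-factors.
    \end{enumerate}
\end{theorem}

We have not been able to close the gap between $0.54$ and $1/\sqrt2$. For simple graphs of degree four, the first nontrivial case of Lee's question on exact bounds, we do find the exact rate in the lower bound.

\begin{theorem}\label{thm:quartic}
    Let $G$ be an $n$-vertex $4$-regular simple graph. Then
    \[
        |\calF_2(G)|\geq 2\cdot 6^{(n+2)/7},
    \]
    with equality for $K_5$. If $G$ is connected and has a cut vertex, then $|\calF_2(G)|\geq 2\cdot 6^{(n+3)/7}$, and this is attained for every $n\geq 11$ with $n\equiv4\pmod 7$.
\end{theorem}

All our lower bounds come from one formula, which expresses the number of $r$-factors as a sum of \emph{positive} terms indexed by an affine space over $\mathbb{F}_2$. Positivity lets us apply Jensen's inequality, and the linear structure lets us compute the averages that arise.

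\section{Even orientations}\label{sec:even}

For a vertex set $S$, let $e(S)$ be the number of edges inside $S$. Let $\delta(S)$ be the set of edges with exactly one end in $S$; such sets are called \emph{cuts}. If all degrees are even, then every cut has even size. An orientation is \emph{even} if every out-degree is even, and $\calO(M)$ is the set of even orientations of $M$. For even $a,c\geq0$, define
\begin{equation}\label{eq:W}
    W(a,c)\defeq\frac2\pi\int_0^{\pi/2}\cos^a\varphi\,\sin^c\varphi\,d\varphi=\frac{(a-1)!!\,(c-1)!!}{(a+c)!!},
\end{equation}
where $(-1)!!=1$.

\begin{lemma}\label{lem:identity}
    Let $M$ be a $2r$-regular multigraph with $m$ edges. Then
    \[
        |\calF_r(M)|=2^m\sum_{O\in\calO(M)}\ \prod_{v\in V(M)}W\bigl(d^+_O(v),d^-_O(v)\bigr).
    \]
\end{lemma}

This identity is a holographic transformation. Borb\'enyi and Csikv\'ari~\cite{BC} give a general duality between sums over subgraphs and sums over orientations, and also a signed expansion of $|\calF_r(M)|$ over even subgraphs. For degree four, transformations of this kind are familiar from the eight-vertex model~\cite{CaiLiu}. We give a direct proof.

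\begin{proof}[Proof of Lemma~\ref{lem:identity}]
    Let the angles $\theta_v$ be independent and uniform modulo $2\pi$. Expanding the product gives
    \[
        \prod_{uv\in E(M)}2\cos(\theta_u+\theta_v)=\sum_{F\subseteq E(M)}\exp\Bigl(i\sum_v(2d_F(v)-2r)\theta_v\Bigr),
    \]
    and the expectation of the right side is $|\calF_r(M)|$. The angles $\varphi_v\defeq\theta_v+\pi/4$ are again independent and uniform, and
    \[
        \cos(\theta_u+\theta_v)=\cos\varphi_u\sin\varphi_v+\sin\varphi_u\cos\varphi_v .
    \]
    Regard the first term as directing the edge from $u$ to $v$, and the second as directing it from $v$ to $u$. Then $|\calF_r(M)|$ equals $2^m$ times the sum, over all orientations, of $\prod_v\E[\cos^{d^+(v)}\varphi_v\sin^{d^-(v)}\varphi_v]$. The factor at $v$ vanishes if $d^+(v)$ is odd. Otherwise it equals $W(d^+(v),d^-(v))$.
\end{proof}

Next we record the standard linear algebra of even orientations. Fix a reference direction for each edge. An orientation is then encoded by signs $s_e\in\{\pm1\}$, where $s_e=1$ means that $e$ has its reference direction.

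\begin{lemma}\label{lem:linear}
    Let $M$ be a connected $n$-vertex $2r$-regular multigraph whose number $m$ of edges is even, and let $T$ be a spanning tree of $M$.
    \begin{enumerate}[(a)]
        \item Each orientation of the edges outside $T$ extends uniquely to an even orientation. Thus $|\calO(M)|=2^{m-n+1}$.
        \item In an even orientation, the number of edges directed out of a vertex set $S$ has the same parity as $e(S)$. In particular, $\prod_{e\in\delta(S)}s_e$ is constant on $\calO(M)$.
        \item If $\Delta\subseteq E(M)$ is not a cut, then $\prod_{e\in\Delta}s_e$ has mean zero on $\calO(M)$.
        \item If two edges at a vertex $v$ form a cut, then they are all the edges between $v$ and some component of $M-v$. If $r\geq2$, this makes $v$ a cut vertex.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (a), root $T$ and work upwards from the leaves. At each vertex other than the root, exactly one direction of the edge to its parent makes the out-degree even. The root then has even out-degree because $m$ is even.

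    For (b), the out-degrees of the vertices of $S$ sum to $e(S)$ plus the number of edges directed out of $S$.

    For (c), a set that is not a cut meets some cycle in an odd number of edges. Reversing all edges of this cycle is an involution of $\calO(M)$ that changes the sign of the product.

    For (d), write the cut as $\delta(S)$ with $v\notin S$. Then $S$ is a union of components of $M-v$, and each component sends a positive even number of edges to $v$. So $S$ is a single component. If $r\geq2$, the other edges at $v$ lead to other components.
\end{proof}

Under the hypotheses of Lemma~\ref{lem:linear}, the two lemmas give
\begin{equation}\label{eq:expectation}
    |\calF_r(M)|=2\,\E\prod_{v}2^{2r-1}W\bigl(d^+(v),d^-(v)\bigr),
\end{equation}
where the orientation is uniform in $\calO(M)$. For an edge $e$ at $v$, we set $x_{v,e}=1$ if $e$ is directed away from $v$, and $x_{v,e}=-1$ otherwise. So $x_{v,e}$ is $s_e$ up to a fixed sign.

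\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the idea. Once the integrals~\eqref{eq:W} are written out, fixing an angle at each vertex puts a product measure on the orientations. The obstacle is that only the even orientations are counted, and we have no control over the cuts of $M$. Lemma~\ref{lem:linear} lets a spanning tree absorb all the parity conditions. The tree has fewer than $n$ edges, and each of them will cost only $O(1/r)$ in the logarithm. The remaining integral has a positive integrand, and we bound it by the Gibbs variational principle with independent, nearly Gaussian angles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $m=rn$, and fix a spanning tree $T$. Substitute~\eqref{eq:W} into Lemma~\ref{lem:identity}, using the variable $\varphi_v=\pi/4+\theta_v$ at the vertex $v$. Every term is nonnegative, so we may restrict each $\theta_v$ to $I\defeq[-1/5,1/5]$.

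    For an edge $e$ with reference direction from $u$ to $v$, put
    \[
        c_e\defeq\cos(\theta_u+\theta_v),\qquad b_e\defeq\frac{\sin(\theta_v-\theta_u)}{c_e}.
    \]
    Then $c_e\geq\cos(2/5)$ and $|b_e|\leq\tan(2/5)<1/2$. The edge $e$ contributes $\cos\varphi_u\sin\varphi_v$ if $s_e=1$, and $\sin\varphi_u\cos\varphi_v$ if $s_e=-1$. In both cases this is $c_e(1+s_eb_e)/2$. Therefore
    \[
        |\calF_r(M)|\geq\left(\frac2\pi\right)^n\int_{I^n}\prod_ec_e\sum_{\calO(M)}\prod_e(1+s_eb_e)\,d\theta .
    \]
    Given $\theta$, choose the signs $s_f$ with $f\notin T$ independently with means $b_f$, and complete them to an even orientation by Lemma~\ref{lem:linear}(a). Write $\E_\theta$ for the expectation over this choice. The last inequality becomes
    \begin{equation}\label{eq:integral}
        |\calF_r(M)|\geq\frac{2^{m+1}}{\pi^n}\int_{I^n}\prod_ec_e\cdot\E_\theta\prod_{e\in T}(1+s_eb_e)\,d\theta .
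    \end{equation}

    We now estimate the contribution of the tree. For $e\in T$, let $\Delta_e$ be the cut between the two components of $T-e$. Its only tree edge is $e$. Since it has even size, we can fix an edge $f(e)\in\Delta_e\setminus\{e\}$. By Lemma~\ref{lem:linear}(b),
    \[
        |\E_\theta s_e|=\prod_{f\in\Delta_e\setminus\{e\}}|b_f|\leq|b_{f(e)}| .
    \]
    Jensen's inequality and the bound $\log(1+x)\geq x-x^2$ for $|x|\leq1/2$ give
    \begin{equation}\label{eq:tree}
        \log\E_\theta\prod_{e\in T}(1+s_eb_e)\geq-\sum_{e\in T}\left(|b_eb_{f(e)}|+b_e^2\right).
    \end{equation}

    Next, let the $\theta_v$ be independent with density $\rho(x)=e^{-rx^2}/N$ on $I$, where $N$ is the normalizing constant. Write $\sigma^2\defeq\E\theta_v^2$. Conditioning a centered Gaussian variable on $I$ lowers its even moments, so $\sigma^2\leq1/(2r)$ and $\E\theta_v^4\leq3/(4r^2)$. As $M$ has no loops, the two ends of each edge $e=uv$ receive independent angles. Hence
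    \[
        \E(\theta_u\pm\theta_v)^2=2\sigma^2,\qquad \E(\theta_u+\theta_v)^4\leq\frac{12}{r^2},\qquad \E b_e^2\leq\frac{2\sigma^2}{\cos^2(2/5)}\leq\frac2r .
    \]
    By the Cauchy--Schwarz inequality, the right side of~\eqref{eq:tree} has expectation at least $-4n/r$. Since $\log\cos x\geq-x^2/2-x^4$ for $|x|\leq2/5$, we also have
    \[
        \E\sum_e\log c_e\geq-rn\sigma^2-\frac{12n}{r}.
    \]

    For a positive function $\Phi$ on $I^n$, Jensen's inequality gives
    \[
        \log\int_{I^n}\Phi\,d\theta\geq\E\log\Phi-\sum_v\E\log\rho(\theta_v)=\E\log\Phi+n\log N+rn\sigma^2 .
    \]
    We apply this to the integrand in~\eqref{eq:integral}. The terms $rn\sigma^2$ cancel, leaving
    \[
        |\calF_r(M)|\geq\left(e^{-16/r}\,\frac{2^rN}{\pi}\right)^n .
    \]
    Finally, the Gaussian tail bound and the inequalities $1-e^{-x}\geq x/(1+x)\geq e^{-1/x}$ for $x>0$ show that
    \[
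        N\geq\sqrt{\pi/r}\,\bigl(1-e^{-r/25}\bigr)\geq\sqrt{\pi/r}\,e^{-25/r}.
    \]
    As $P_r\leq2^r/\sqrt{\pi r}$, the theorem follows.
\end{proof}

The following example shows that an error of order $1/r$ is necessary.

\begin{proposition}\label{prop:sharp}
    For every sufficiently large even $r$, there are arbitrarily large connected $2r$-regular simple graphs $G$ with $|\calF_r(G)|\leq\left(e^{-1/(25r)}P_r\right)^{|V(G)|}$.
\end{proposition}

\begin{proof}
    Let $h\defeq|\calF_r(K_{2r+1})|$. The formula of McKay and Wormald~\cite{MW} for the number of dense regular graphs gives $h=(1+o_r(1))\sqrt2\,e^{1/4}P_r^{2r+1}$.

    Arrange $t$ copies of $K_{2r+1}$ minus an edge in a ring, and join consecutive copies by one edge each so that the resulting graph $G$ is $2r$-regular. Since $r$ is even, an $r$-factor meets every cut in an even number of edges. So it contains all of the joining edges or none of them. Exactly half of the $r$-factors of $K_{2r+1}$ contain a given edge, and hence $|\calF_r(G)|=2(h/2)^t$. As $\log(e^{1/4}/\sqrt2)<-0.09$, the claim holds for large $r$ and $t$.
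\end{proof}

\section{Factors of small degree}\label{sec:small}

In this section $d=2r$, and $M$ is an $n$-vertex $d$-regular multigraph. For even $k\leq d$, define
\[
    D_k\defeq\frac1n\log|\calF_k(M)|-\log A_{d,k}.
\]
We will bound $D_k$ in terms of $D_{2k}$. Each such step halves the previous error, so a crude estimate for factors of degree about $\sqrt d$ is enough to start.

\subsection{Repeated halving}

The crude estimate uses Schrijver's bound, together with the Egorychev--Falikman theorem~\cite{Egorychev,Falikman} in the following form: an $s$-regular bipartite multigraph with $q$ vertices on each side has at least $(s/e)^q$ perfect matchings. The random grouping of arcs below is taken from Lee~\cite[Lemma 3.2]{Lee}.

\begin{lemma}\label{lem:crude}
    If $d\geq16$ and $K$ is even with $2\leq K\leq\sqrt d$, then $D_K\geq-\log d-5$.
\end{lemma}

\begin{proof}
    Put $j\defeq K/2$ and $s\defeq\lfloor r/j\rfloor$. Fix an Eulerian orientation of $M$. Call a set of its arcs \emph{balanced} if it has in-degree and out-degree $j$ at every vertex. By K\H{o}nig's theorem, we can delete arcs so that all in-degrees and out-degrees become $js$.

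    At every vertex, independently and uniformly, split the remaining outgoing arcs into $j$ labelled groups of size $s$, and do the same with the incoming arcs. The groups are the vertices of an $s$-regular bipartite multigraph whose edges are the remaining arcs. It has at least $(s/e)^{jn}$ perfect matchings, and each of them is a balanced set. A given balanced set of remaining arcs is a perfect matching with probability $\bigl(j!\,s^j/(js)_j\bigr)^{2n}$, where $(a)_j$ is the falling factorial. So the number of balanced sets is at least $B^n$, where
    \[
        B\defeq\frac{(js)_j^2}{(j!)^2(es)^j}\geq\frac{(jr/e)^j}{(j!)^2}\left(1-\frac{2j}r\right)^{2j}\geq e^{-4}\,4^{-j}\binom{2j}{j}A_{d,K}.
    \]
    The last step uses $2j/r\leq1/2$ and $j^2\leq r/2$.

    By Schrijver's bound, there are at least $(P_rB)^n$ pairs consisting of an Eulerian orientation and a balanced set. Such a pair is determined by a $K$-factor and one of the $2^{rn}$ orientations of $M$. Since $4^{-a}\binom{2a}{a}\geq1/(2\sqrt a)$ for all $a\geq1$, we get
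    \[
        |\calF_K(M)|^{1/n}\geq2^{-r}P_rB\geq\frac{e^{-4}A_{d,K}}{4\sqrt{jr}}\geq\frac{e^{-5}A_{d,K}}{d}.\qedhere
    \]
\end{proof}

\begin{lemma}\label{lem:halving}
    For each even $j\geq 2$, let $\lambda_j\in(0,1]$ be such that every connected $2j$-regular multigraph $H$ has at least $(\lambda_jP_j)^{|V(H)|}$ $j$-factors. If $d\geq16$ and $k\leq\sqrt d$ is even, then
    \[
        D_k\geq\sum_{i\geq0}2^{-i-1}\log\lambda_{2^ik}-\frac{2k(\log d+5)}{\sqrt d}.
    \]
\end{lemma}

\begin{proof}
    Let $j$ be even with $2j\leq d$. A $2j$-factor $H$ of $M$ and a $j$-factor $F$ of $H$ can be recovered from the ordered pair $(F,H\setminus F)$ of $j$-factors of $M$. Applying the hypothesis to each component of $H$, we obtain
    \[
        |\calF_j(M)|^2\geq\sum_{H\in\calF_{2j}(M)}|\calF_j(H)|\geq(\lambda_jP_j)^n\,|\calF_{2j}(M)| .
    \]
    Since $A_{d,j}^2=P_jA_{d,2j}$, this says that $D_j\geq(\log\lambda_j+D_{2j})/2$.

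    Choose $K=2^tk$ with $\sqrt d/2<K\leq\sqrt d$. After $t$ applications of the last inequality,
    \[
        D_k\geq\sum_{i=0}^{t-1}2^{-i-1}\log\lambda_{2^ik}+2^{-t}D_K .
    \]
    Now use Lemma~\ref{lem:crude}, the bound $2^{-t}<2k/\sqrt d$, and the fact that $\log\lambda_j\leq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
    For even $j$, a $2j$-regular multigraph has an even number of edges. By Theorem~\ref{thm:main}, we may therefore take $\lambda_j=e^{-41/j}$. The sum in Lemma~\ref{lem:halving} is then $-\frac{41}{2k}\sum_{i\geq0}4^{-i}>-28/k$.
\end{proof}

The proof shows that the term $o_d(1)$ in Corollary~\ref{cor:k} is $O(k\log d/\sqrt d)$.

\subsection{Proof of Theorem~\ref{thm:two}}

In small degrees, it is better to apply Jensen's inequality directly to~\eqref{eq:expectation}.

\begin{lemma}\label{lem:explicit}
    The hypothesis of Lemma~\ref{lem:halving} holds with $\lambda_2=2/3$, $\lambda_4=0.779$, and $\lambda_j=0.839$ for all even $j\geq8$.
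\end{lemma}

Only indices that are powers of two will be needed.

\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
    Let $H$ be a connected $2j$-regular multigraph on $p$ vertices, where $j$ is even. Put $q\defeq(j+1)/(j-1)$. For $0\leq i<j/2$, formula~\eqref{eq:W} and the convexity of $\operatorname{artanh}$ on $[0,1)$ give
    \[
        \frac{W(j+2i+2,\,j-2i-2)}{W(j+2i,\,j-2i)}=\frac{j+2i+1}{j-2i-1}\geq q^{2i+1}.
    \]
    Hence $W(a,c)\geq W(j,j)\,q^{(a-c)^2/16}$ whenever $a,c$ are even and $a+c=2j$. Also, $2^{2j}W(j,j)=\binom{j}{j/2}$.

    Take a uniform even orientation of $H$, and let $a_v$ be the number of pairs of edges at $v$ that form a cut. By Lemma~\ref{lem:linear}(c),
    \[
        \E\bigl(d^+(v)-d^-(v)\bigr)^2=\E\Bigl(\sum_{e\ni v}x_{v,e}\Bigr)^2\geq2j-2a_v .
    \]
    Let $\kappa_v$ be the number of components of $H-v$. By Lemma~\ref{lem:linear}(d), we have $a_v\leq\kappa_v$, and $a_v=0$ if $\kappa_v=1$. Thus $a_v\leq2(\kappa_v-1)$. The sum $\sum_v(\kappa_v-1)$ is one less than the number of blocks of $H$, so $\sum_va_v\leq2p$. Jensen's inequality in~\eqref{eq:expectation} now gives
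    \[
        |\calF_j(H)|\geq\left(Q_j\,q^{(j-2)/8}P_j\right)^p,\qquad\text{where } Q_j\defeq2^{j-1}\binom{j}{j/2}\Big/\binom{2j}{j}.
    \]
    We have $Q_2=2/3$ and $Q_4(5/3)^{1/4}=\frac{24}{35}(5/3)^{1/4}>0.779$. Furthermore, $Q_{j+2}/Q_j=(2j+2)^2/((2j+1)(2j+3))>1$ and $\log q\geq2/j$. So for $j\geq8$,
    \[
        Q_j\,q^{(j-2)/8}\geq Q_8\,e^{3/16}=\frac{896}{1287}\,e^{3/16}>0.839 .\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
    Part (ii) follows from Lemmas~\ref{lem:halving} and~\ref{lem:explicit} with $k=2$, because $A_{2r,2}=2r/e$ and
    \[
        \frac2e\cdot(2/3)^{1/2}\cdot0.779^{1/4}\cdot0.839^{1/4}>0.54 .
    \]

    For part (i), let $t\defeq n-4$, which is odd. Take vertices $v_1,\dots,v_t$, and join $v_i$ to $v_{i+1}$ by $r$ parallel edges for each $i<t$. Add two vertices $y,z$, join each of them to $v_1$ by $r/2$ edges, and join them to each other by $3r/2$ edges. Attach two further vertices $y',z'$ to $v_t$ in the same way. The resulting multigraph $M$ is connected and $2r$-regular.

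    For $0\leq i\leq t$, let $\Delta_i\defeq\delta(\{y,z,v_1,\dots,v_i\})$. The edges at $v_i$ are exactly those of $\Delta_{i-1}\cup\Delta_i$. A $2$-factor meets every cut in an even number of edges, so it contains alternately $0$ and $2$ edges of $\Delta_0,\Delta_1,\dots,\Delta_t$. There are two such patterns. Each uses exactly one of $\Delta_0$ and $\Delta_t$, and $(t-1)/2$ of the other cuts.

    At the end whose cut is used, the factor contains a triangle, which can be chosen in $(r/2)^2(3r/2)$ ways. At the other end it contains two of the $3r/2$ parallel edges. Consequently,
    \[
        |\calF_2(M)|=2\cdot\frac{3r^3}{8}\binom{3r/2}{2}\binom r2^{(n-5)/2}<r^5\left(\frac{r}{\sqrt2}\right)^{n-5}<6\left(\frac r{\sqrt2}\right)^n .\qedhere
    \]
\end{proof}

\section{Proof of Theorem~\ref{thm:quartic}}\label{sec:quartic}

In degree four, $8W(2,2)=1$ and $8W(4,0)=8W(0,4)=3$. Hence, for a connected $4$-regular multigraph $M$, equation~\eqref{eq:expectation} reads
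\begin{equation}\label{eq:quartic}
    |\calF_2(M)|=2\,\E\,3^{X},
\end{equation}
where $X$ is the number of sources and sinks in a uniform even orientation. If $M$ has no cut vertex, then each vertex is a source or a sink with probability $1/4$. Jensen's inequality then gives the rate $3^{1/4}$, which exceeds $6^{1/7}$. This is not enough for small blocks, and for those we also use the second moment of $X$. Define
\[
    \psi(s)\defeq\frac{3+s\cdot3^{(s+3)/4}}{s+3}.
\]

\begin{lemma}\label{lem:block}
    Let $M$ be a connected $4$-regular multigraph on $s$ vertices with no cut vertex. Then $\E\,3^X\geq\psi(s)$.
\end{lemma}

\begin{proof}
    In an even orientation, the product of the four signs $x_{v,e}$ at a vertex $v$ is $1$. So for each of the three ways to split these edges into two pairs, both pairs have the same product. Call the three products $Y_{v,1},Y_{v,2},Y_{v,3}$. The indicator that $v$ is a source or a sink is
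    \[
        X_v=\tfrac14\left(1+Y_{v,1}+Y_{v,2}+Y_{v,3}\right).
    \]
    By Lemma~\ref{lem:linear}(c) and (d), each $Y_{v,i}$ has mean zero. Thus $\E X=s/4$.

    We claim that $\E\,Y_{u,i}Y_{v,i'}\geq0$ whenever $u\neq v$. Write $Y_{u,i}=x_{u,e}x_{u,f}$ and $Y_{v,i'}=x_{v,g}x_{v,h}$. Let $\Delta$ be the symmetric difference of $\{e,f\}$ and $\{g,h\}$. By Lemma~\ref{lem:linear}(c), the mean is zero unless $\Delta=\delta(S)$ for some $S$. Replacing $\{e,f\}$ by the other two edges at $u$ leaves $Y_{u,i}$ unchanged, and moves $u$ into or out of $S$. The same holds at $v$, so we may assume that $u,v\notin S$.

    Suppose that the two pairs now have $\ell$ edges in common, so that $|\Delta|=4-2\ell$. Each common edge contributes $-1$ to $Y_{u,i}Y_{v,i'}$. Each edge of $\Delta$ joins $u$ or $v$ to $S$, and contributes $-1$ exactly when it is directed out of $S$. By Lemma~\ref{lem:linear}(b), the number of such edges has the parity of $e(S)=2|S|-|\Delta|/2$, which is the parity of $\ell$. So $Y_{u,i}Y_{v,i'}$ is identically $1$, and the claim follows.

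    Therefore $\E X_uX_v\geq1/16$ for $u\neq v$, and so $\E X^2\geq s(s+3)/16$. The function $\gamma(t)\defeq(3^t-1)/t=\log3\int_0^13^{ty}\,dy$ is increasing and convex. Applying Jensen's inequality to the size-biased law of $X$, we obtain
    \[
        \E\,3^X=1+\E[X\gamma(X)]\geq1+\E X\cdot\gamma\!\left(\frac{\E X^2}{\E X}\right)\geq1+\frac s4\,\gamma\!\left(\frac{s+3}4\right)=\psi(s).\qedhere
    \]
\end{proof}

We need the following bounds for integers $s$:
\begin{equation}\label{eq:psi}
    \psi(s)\geq6^{(s+2)/7}\quad\text{for } s\geq5,\qquad\qquad \psi(s)\geq6^{(s+1)/7}\quad\text{for } s\geq2 .
\end{equation}
To check the first, note that $\psi(5)=6$. At $s=6$ we have $\frac{s}{s+3}3^{(s+3)/4}>7.89>6^{(s+2)/7}$, and the ratio of the two outer expressions increases with $s$. For the second, it remains to observe that $\psi(2)>2.17>6^{3/7}$, $\psi(3)>3>6^{4/7}$ and $\psi(4)>4>6^{5/7}$.

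\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
    The number of $2$-factors is multiplicative over components, so we may assume that $G$ is connected. If $G$ has no cut vertex, then $n\geq5$, and the first bound follows from~\eqref{eq:quartic}, Lemma~\ref{lem:block} and~\eqref{eq:psi}. Equality holds for $K_5$, which has twelve $2$-factors.

    Now suppose that $G$ has $q\geq1$ cut vertices. Since all cuts are even, $G$ has no bridge, and each cut vertex $v$ lies in exactly two blocks, with degree two in each. In particular, there are $q+1$ blocks. A component $S$ of $G-v$ has $e(S)=2|S|-1$, which is odd. By Lemma~\ref{lem:linear}(b), every even orientation therefore has one incoming and one outgoing edge at $v$ in each of the two blocks.

    It follows that an even orientation of $G$ amounts to an independent choice, in each block, of an orientation with out-degree one at the cut vertices and even out-degree elsewhere. No cut vertex is a source or a sink. Thus~\eqref{eq:quartic} factors as
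    \[
        |\calF_2(G)|=2\prod_B\omega(B),
    \]
    where $B$ runs over the blocks, and $\omega(B)$ is the mean of $3$ to the power of the number of sources and sinks in $B$.

    Suppose that $B$ contains $c_B\geq1$ cut vertices of $G$ and $s_B$ other vertices. If $s_B=0$, then $B$ is a cycle and $\omega(B)=1$. Otherwise, suppress the vertices of degree two in $B$. As $B$ is $2$-connected and is not a cycle, the result is a connected $4$-regular multigraph on $s_B\geq2$ vertices, with no loop and no cut vertex. Its even orientations correspond to the allowed orientations of $B$, so $\omega(B)\geq\psi(s_B)$ by Lemma~\ref{lem:block}. We claim that
    \begin{equation}\label{eq:omega}
        \omega(B)\geq6^{(s_B+3-c_B)/7}.
    \end{equation}
    \begin{itemize}
        \item If $c_B\geq3$, this is trivial for $s_B=0$, and follows from~\eqref{eq:psi} for $s_B\geq2$.
        \item If $c_B=2$, then $s_B\neq0$ because $G$ is simple. The second bound in~\eqref{eq:psi} applies.
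        \item If $c_B=1$, then $B$ is a simple graph with one vertex of degree two and all others of degree four. This forces $s_B\geq5$, and the first bound in~\eqref{eq:psi} applies.
    \end{itemize}
    Since
    \[
        \sum_B(s_B+3-c_B)=(n-q)+3(q+1)-2q=n+3,
    \]
    multiplying~\eqref{eq:omega} over all blocks gives $|\calF_2(G)|\geq2\cdot6^{(n+3)/7}$.

    It remains to construct graphs attaining this bound. Start with a chain of $t\geq0$ triangles in which consecutive triangles share one vertex and no vertex lies in three triangles. For $t=0$, start with a single vertex. While some vertex $v$ has degree less than four, add a copy of $K_5$ minus an edge, and join $v$ to its two vertices of degree three. This uses $t+2$ copies, and produces a $4$-regular simple graph on $n=7t+11$ vertices. Each triangle block has $\omega=1$. Each of the other $t+2$ blocks is a subdivision of $K_5$, and has $\omega=6$. The number of $2$-factors is therefore $2\cdot6^{t+2}=2\cdot6^{(n+3)/7}$.
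\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The main question left open is the correct constant for $2$-factors in multigraphs. In the proof of Theorem~\ref{thm:two}(i), a chain of cuts, each carrying half of the degree of a vertex, forces almost the whole factor to consist of pairs of parallel edges. We know of no construction with a smaller rate, which suggests the following replacement for the lower bound in Lee's conjecture.

\begin{conjecture}
    Every $n$-vertex $2r$-regular multigraph has at least $\left((1-o_r(1))\,r/\sqrt2\right)^n$ $2$-factors.
\end{conjecture}

Lee's conjecture also contains the upper bound $\left((1+o_r(1))\sqrt2\,r\right)^n$, and this part is true. Every edge lies in exactly two vertex stars, so Shearer's inequality~\cite{CGFS} gives $|\calF_2(M)|\leq\binom{2r}{2}^{n/2}$.

If loops are allowed, the minimum is smaller still. For even $r$, add $r/2$ loops at each vertex of $K_n$, where $n=r+1$. Sorting the $2$-factors by their number $i$ of loops, we see that there are at most
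\[
    \sum_i\binom ni\left(\frac r2\right)^i(n-i)!\leq n!\,e^{r/2}=\left((1+o_r(1))\frac r{\sqrt e}\right)^n
\]
of them. It would be interesting to know whether $1/\sqrt e$ is the true constant in that setting.

Finally, we do not know whether the factor $e^{-28/k}$ in Corollary~\ref{cor:k} is needed for any even $k\geq4$. Theorem~\ref{thm:main} and Corollary~\ref{cor:k} together cover $k=d/2$ and even $k=o(\sqrt d/\log d)$. The degrees in between remain to be treated for multigraphs.

\end{document}
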